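\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\newcommand\se{\mathit{se}}
\newcommand\mL{\mathsf L}
\newcommand\mD{\mathsf D}
\newcommand\mR{\mathsf R}
\newcommand\mM{\mathsf M}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\cont{cont}

\title{One sign change: A short proof of the optimal threshold for Sesquickselect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{\textsf{Abstract:}}
Sesquickselect is a Quickselect variant that partitions around one pivot if
the sought rank is near an end of the array, and around two pivots otherwise.
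Mart\'inez, Nebel and Wild showed that a single threshold,
$\nu^*\approx0.265717$, minimizes the asymptotic number of scanned elements
for all relative ranks at once. Their proof first determines the costs of
every threshold with the help of computer algebra.

We prove the theorem without computing any cost function: the advantage of
two pivots over one satisfies a small first-order system, which forces it to
change sign exactly once. We also give a short coupling proof of the
underlying convergence theorem for adaptive multiway Quickselect. It needs no
smoothness assumption and lowers the error term from a power of $n$ to
$O(\log n)$, which is best possible.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The task in selection is to find the element of rank $m$ among $n$ distinct,
unsorted elements. Quickselect~\cite{Hoare} partitions the input around one
or more pivots and continues in the segment that contains this rank. An
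\emph{adaptive} variant lets the relative rank $m/n$ decide how the pivots
are chosen.

Sesquickselect, due to Mart\'inez, Nebel and Wild~\cite{MNW}, is such a
variant. It samples two elements. The smaller one becomes the pivot if
$m/n<\nu$, the larger one if $m/n>1-\nu$, and in between both are used. Costs
are measured in \emph{scanned elements,} a model for memory transfers. The
main result on this algorithm~\cite[Thm.~7.1]{MNW} is that one threshold
$\nu^*$ is best for all relative ranks simultaneously. It is a statement about
solutions of an integral equation, and a second
theorem~\cite[Thm.~5.1]{MNW} shows that these solutions give the leading term
of the expected costs.

Both original proofs are computational. For the first theorem, two
fourth-order differential equations are solved for general $\nu$, five
constants of integration are found by computer algebra, and the first and
second derivatives of the costs with respect to $\nu$ are examined. For the
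second, a local limit law is combined with Riemann-sum estimates, in which a
singularity and the jumps of the integrand each need separate treatment. In
this article we prove both theorems from scratch. Beyond calculus and
elementary probability, we use only Banach's fixed-point theorem.

\paragraph{Overview and Method.}
We do not compare thresholds with each other. We let the algorithm take the
better of its two options at every relative rank, which is optimal by
construction, and show that the resulting rule \emph{is} a threshold rule.
Let $A(x)$ be the amount saved by using two pivots instead of the smaller one
at relative rank $x$, and let $B(x)=A(1-x)$. A single differentiation gives
\[
  (1-x)A'+3A \;=\; 3B-xB' \;=\; 1-B-|A|, \qquad (0<x\le\tfrac12).
\]
The unknown costs have dropped out, and a few lines show that $A$ crosses
zero once. The same system yields the value of $\nu^*$.

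For convergence, we view the elements as unit cells on the real line and cut
the line at uniformly distributed points. Quickselect is this continuous
process rounded inwards, except with probability $O(1/n)$ in a round of size
$n$. An exception costs $O(n)$, so each of the $O(\log n)$ rounds adds $O(1)$
to the expected error.

\paragraph{Outline.}
After a look at related work, \S\ref{sec:prelim} fixes the model.
\S\ref{sec:convergence} states the convergence theorem, and
\S\ref{sec:sqs} proves the optimality of the threshold; neither argument
depends on the other. \S\ref{sec:conclusion} concludes. The appendix lists our
notation, evaluates $\nu^*$ and carries out the coupling.

\subsection{Previous Work}

Knuth~\cite{Knuth} found the exact expected number of comparisons of classic
Quickselect. The description of its limit by a sequence of nested random
intervals is due to Gr\"ubel and R\"osler~\cite{GR}. Gr\"ubel recast it as a
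Markov chain~\cite{G98} and treated median-of-$k$ pivots~\cite{G99}. Kodaj and
M\'ori~\cite{KM} compared the discrete and the continuous process by coupling
and induction; see the account in~\cite{FH}. Our convergence proof takes the
idea of such a coupling from these works. What we add is a coupling under
which both processes also make the same adaptive choices, and the bound on
the price of its failure. For classic Quickselect, much finer distributional
results are known~\cite{Goldstein,IN}.

Adaptive sampling with one pivot was analyzed by Mart\'inez, Panario and
Viola~\cite{MPV} and by Knof and R\"osler~\cite{KR}. The former paper already
has a threshold that is optimal for all ranks, and its argument is the model
for the one in~\cite{MNW}. We know of no later proof of either theorem
of~\cite{MNW}.

Characterizing optimal costs as the fixed point of a monotone contraction is
standard in dynamic programming~\cite{Blackwell,Denardo}, and so is reading
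off a policy from the sign of the difference between two options. Our
contribution in \S\ref{sec:sqs} is the closed system for this difference and
its analysis.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $|S|$ for the length of an interval $S$.
Constants in $O$-terms depend only on the algorithm and the cost measure.

\subsection{Adaptive Quickselect}

We use the model of~\cite{MNW}. A \emph{method} $\mM$ draws a uniformly random
sample of a fixed size $k$, takes one or more fixed order statistics of the
sample as pivots, and partitions around them at expected cost
$a_\mM\, n\pm O(1)$. A \emph{variant} of adaptive Quickselect consists of a
partition of $[0,1]$ into intervals $I_1,\dots,I_d$ and a method for each of
them. We write $\mathcal A$ for the set of endpoints of these intervals and
$\mM(\alpha)$ for the method of the interval containing $\alpha$.

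Let $F_{n,m}$ be the cost of selecting rank $m$ from $n$ elements. Inputs
smaller than a constant $n_0$, which is at least every sample size, cost
$O(1)$. Partitioning preserves randomness, so
\begin{equation}\label{eq:rec}
  \E[F_{n,m}] \;=\; a_{\mM(m/n)}\,n\pm O(1)+\E[F_{n',m'}],\qquad(n\ge n_0).
\end{equation}
Here $n'$ is the random size of the segment containing the sought element and
$m'$ is its rank there. If that element is a pivot, then $n'=0$ and no further
costs arise.

\subsection{The Integral Equation}

A method also acts on a real interval: draw $k$ independent uniform points and
cut at the prescribed order statistics. Let $[U,V]$ be the piece of $[0,1]$
that contains $\alpha$; it is almost surely unique. For a bounded Borel
function $g$ on $[0,1]$, put
\begin{equation}\label{eq:Q}
  Q_\mM\, g(\alpha) \;=\; a_\mM+
  \E\Bigl[(V-U)\,g\Bigl(\frac{\alpha-U}{V-U}\Bigr)\Bigr],
  \qquad
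  Qg(\alpha) \;=\; Q_{\mM(\alpha)}\,g(\alpha).
\end{equation}
The integral equation of~\cite[Thm.~5.1]{MNW} is $f=Qf$, with the expectation
written out piece by piece using the densities of the order statistics.

Let $\rho$ be the expected length of the longest piece, maximized over the
finitely many methods under consideration. Every method makes a cut, so
$\rho<1$.

\begin{lemma}[Comparison]\label{lem:comparison}
The equation $f=Qf$ has exactly one bounded Borel solution $f$. Every bounded
Borel function $g$ with $g\le Qg$ satisfies $g\le f$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Q}, each $Q_\mM$ is monotone and contracts the supremum distance
by the factor $\rho$. The same then holds for $Q$. Banach's theorem gives $f$,
and $g\le Qg\le Q^2g\le\cdots\to f$.
\end{proof}

\section{Convergence for Linear Ranks}
\label{sec:convergence}

The solution of the integral equation approximates the expected costs
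uniformly in the rank. We allow a little slack between $\alpha$ and $m/n$,
because this also yields the continuity of $f$.

\begin{theorem}[Convergence with Logarithmic Error]\label{thm:convergence}
Consider any variant of adaptive Quickselect, and let $f$ be the bounded
solution of $f=Qf$. There is a constant $C$ such that
\begin{equation}\label{eq:main-bound}
  \bigl|\E[F_{n,m}]-f(\alpha)\,n\bigr| \;\le\; C\ln(n+1)
\end{equation}
whenever $m\in[n]$, $|\alpha n-m|\le2$, and $\alpha$ and $m/n$ lie in the same
interval $I_i$. Consequently:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $\E[F_{n,m}]=f(\frac mn)\,n\pm O(\log n)$ as $n\to\infty$, uniformly in
      $m\in[n]$.
\item On each $I_i$, $f$ is H\"older-continuous with every exponent $h<1$.
\item $\E[F_{n,m}]/n\to f(\alpha)$ if $n\to\infty$ and
      $m/n\to\alpha\in(0,1)\setminus\mathcal A$.
\end{enumerate}
\end{theorem}

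The proof is one induction along the coupling described in
\S\ref{sec:intro}; see Appendix~\ref{app:convergence}.

\paragraph{Discussion.}
In \cite[Thm.~5.1]{MNW}, a piecewise H\"older-continuous solution with
exponent $h\in(0,1]$ is assumed, and the conclusions are (c) and the error
term $O(n^{1-2h/3})$. Such a solution is bounded and Borel, so it is our $f$,
and Theorem~\ref{thm:convergence} contains that result. Part~(b) confirms the
conjecture, made there, that the smoothness assumption always holds.

The logarithm cannot be removed. For comparisons in classic Quickselect,
Knuth's formula~\cite{Knuth} gives $f(\frac mn)n-8\ln n\pm O(1)$ when
$m/n\to\alpha\in(0,1)$.

\section{Sesquickselect}
\label{sec:sqs}

A sample of two elements offers three methods. Method $\mL$ uses the smaller
element as pivot, $\mR$ uses the larger one, and $\mD$ uses both. For scanned
elements, with Yaroslavskiy--Bentley--Bloch partitioning in $\mD$, the cost
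model is
\[
  a_\mL=a_\mR=1,\qquad a_\mD=\tfrac43 .
\]
For $\nu\in[0,\frac12]$, the variant $\nu$-SQS uses $\mL$ on $[0,\nu)$, $\mD$
on $[\nu,1-\nu]$ and $\mR$ on $(1-\nu,1]$. We write $\se_\nu$ for the solution
of its integral equation.

More generally, call a variant built from these three methods
\emph{admissible} if it uses $\mL$ only in $[0,\frac12]$ and $\mR$ only in
$[\frac12,1]$. This covers every $\nu$-SQS, plain dual-pivot Quickselect (YQS,
always $\mD$) and proportion-from-2 (PROP2, never $\mD$).

\subsection{Taking the Better Option}

There is a continuous function $f^*$ on $[0,1]$ with
\begin{equation}\label{eq:bellman}
  f^*(x) \;=\; f^*(1-x) \;=\; \min\bigl\{Q_\mL f^*(x),\,Q_\mD f^*(x)\bigr\},
  \qquad(0\le x\le\tfrac12).
\end{equation}
Indeed, each $Q_\mM$ preserves continuity by dominated convergence, since a
given point is almost surely not a cut. A pointwise minimum of
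$\rho$-contractions is a $\rho$-contraction. So Banach's theorem applies in
the space of continuous functions that are symmetric about $\frac12$.

To see where each option wins, we define on $[0,1]$
\[
  A \;=\; Q_\mL f^*-Q_\mD f^*,\qquad B \;=\; Q_\mR f^*-Q_\mD f^* .
\]
Reflection exchanges $\mL$ with $\mR$ and fixes $\mD$, so $B(x)=A(1-x)$. In
particular, $A(\frac12)=B(\frac12)$.

\begin{lemma}[Switching Equations]\label{lem:ode}
We have $A(0)=-\frac13$ and $B(0)=\frac16$. For $0<x\le\frac12$ and $y=1-x$,
\begin{equation}\label{eq:ode}
  yA' \;=\; 1-3A-|A|-B,\qquad xB' \;=\; 4B+|A|-1 .
\end{equation}
\end{lemma}

\begin{proof}
The piece containing $0$ has expected length $\frac13$ under $\mL$ and $\mD$,
and $\frac23$ under $\mR$. Hence $A(0)=-\frac13$ and
$f^*(0)=1+\frac13f^*(0)$. This gives $f^*(0)=\frac32$ and
$B(0)=-\frac13+\frac13f^*(0)=\frac16$.

For the moment, let $x,y>0$ be independent variables, and put $N=x+y$ and
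$\Phi(x,y)=Nf^*(x/N)$. We rescale~\eqref{eq:Q} to the interval $[-x,y]$ with
the sought point at $0$, so that a remaining piece $[-p,q]$ contributes
$\Phi(p,q)$. The sorted sample has density $2/N^2$. If both sample points are
positive, $\mL$ and $\mD$ leave the same piece. Otherwise:
\begin{itemize}[noitemsep]
\item $\mL$ leaves $[-p,y]$ if the smaller point is $-p$. The other point
      then ranges over a length $p+y$.
\item $\mD$ leaves $[-p,y]$ if the larger point is $-p$. The other point then
      ranges over a length $x-p$.
\item $\mD$ leaves $[-p,q]$ if the points are $-p<0<q$.
\end{itemize}
Therefore
\begin{align*}
  \frac{N^3}2A\Bigl(\frac xN\Bigr) \;=\; -\frac{N^3}6
  &+\int_0^x(p+y)\,\Phi(p,y)\,dp\\
  &-\int_0^x(x-p)\,\Phi(p,y)\,dp-\int_0^x\!\!\int_0^y\Phi(p,q)\,dq\,dp .
\end{align*}
As $\Phi$ is continuous and bounded on bounded sets, the right side is
continuously differentiable in $x$, and hence so is $A$ on $(0,1)$. We
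differentiate with respect to $x$ and then set $y=1-x$:
\[
  \tfrac12(3A+yA') \;=\; -\tfrac12+f^*(x)
  -\biggl(\int_0^x\Phi(p,y)\,dp+\int_0^y\Phi(x,q)\,dq\biggr).
\]
The term in large parentheses is the expectation of $\Phi$ after a single
uniform cut. Such a cut is obtained by tossing a fair coin between $\mL$ and
$\mR$, so the term equals $\frac12(Q_\mL f^*+Q_\mR f^*)-1$. Thus
\[
  3A+yA' \;=\; 1+2f^*-Q_\mL f^*-Q_\mR f^* \qquad\text{on }(0,1).
\]
The right side is symmetric about $\frac12$, so it also equals $3B-xB'$. For
$x\le\frac12$, Equation~\eqref{eq:bellman} says that
$2f^*=Q_\mL f^*+Q_\mD f^*-|A|$, and the right side becomes $1-B-|A|$.
\end{proof}

\subsection{The Optimal Threshold}

\begin{lemma}[One Sign Change]\label{lem:sign}
There is a $\nu^*\in(0,\frac12)$ with $A<0$ on $[0,\nu^*)$ and $A>0$ on
$(\nu^*,\frac12]$.
\end{lemma}

\begin{proof}
We can write~\eqref{eq:ode} as
\[
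  \Bigl(\frac{4B-1}{x^4}\Bigr)' = \frac{4|A|}{x^5},\qquad
  \Bigl(\frac{1-4A}{y^4}\Bigr)' = \frac{4\,(B+|A|-A)}{y^5}.
\]
Suppose that $A\le0$ and $B>\frac14$ at some $x_0\in(0,\frac12]$. The first
identity keeps $B>\frac14$ on $[x_0,\frac12]$, and then the second keeps
$A<\frac14$ there. This contradicts $A(\frac12)=B(\frac12)$.

So wherever $A\le0$ in $(0,\frac12]$, we have $B\le\frac14$, hence
$yA'=1-2A-B\ge\frac34$, hence $A'\ge\frac34$. Starting from $A(0)=-\frac13$,
the function $A$ therefore reaches a first zero $\nu^*\le\frac49$. Its slope
is positive at every zero in $(0,\frac12]$, so there is no second one.
\end{proof}

This gives \cite[Thm.~7.1]{MNW}, for a larger class of competitors.

\begin{theorem}[Optimal Threshold]\label{thm:optimal}
There is a threshold $\nu^*\approx0.265717$ such that $\se_{\nu^*}$ is
continuous, i.\,e., its branches agree at $\nu^*$, and
\[
  \se_{\nu^*}(\alpha)\;\le\;\se_\nu(\alpha)
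  \qquad\text{for all }\nu\in[0,\tfrac12]\text{ and all }\alpha\in[0,1].
\]
The inequality holds with any admissible variant in place of $\nu$-SQS, in
particular with YQS and PROP2.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sign}, the minimum in~\eqref{eq:bellman} is attained by
$\mL$ on $[0,\nu^*)$ and by $\mD$ on $[\nu^*,\frac12]$. By symmetry, $f^*$
thus solves the integral equation of $\nu^*$-SQS. So $\se_{\nu^*}=f^*$, which
is continuous. If $Q$ belongs to any admissible variant, then
\eqref{eq:bellman} and symmetry give $f^*\le Qf^*$, and
Lemma~\ref{lem:comparison} yields the inequality. The digits of $\nu^*$ are
computed from~\eqref{eq:ode} in Appendix~\ref{app:constant}.
\end{proof}

\paragraph{Discussion.}
The proof explains why the best threshold does not depend on the initial rank.
The best choice in a recursive call depends only on the relative rank in that
call. The branches meet at $\nu^*$ because both methods are equally good
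there.

\section{Conclusion}
\label{sec:conclusion}

Both theorems become easier once explicit formulas are set aside. The optimal
threshold is determined by the difference between two options, and this
difference obeys simpler equations than the costs do. For convergence, the
distribution of the subproblem sizes is never needed, since the discrete
pivots can be obtained by rounding continuous ones.

\subsection{Future Work}

\begin{itemize}[noitemsep]
\item An analogue of~\eqref{eq:bellman} defines optimal costs for every sample
  size. Do the differences between methods again satisfy a tractable system?
  The variants conjectured in~\cite{MNW} for $k\ge3$ are not settled here.
\item For fixed $\alpha\notin\mathcal A$, does the error in
  Theorem~\ref{thm:convergence}, divided by $\ln n$, always converge?
\end{itemize}

\appendix
\section*{Appendix}

\section{Index of Notation}

\begin{tabular}{@{}lp{.76\linewidth}@{}}
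$n$, $m$, $F_{n,m}$ & input size, sought rank and random cost.\\
$I_i$, $\mathcal A$ & intervals of a variant and the set of their endpoints.\\
$a_\mM$, $Q_\mM$, $Q$ & cost coefficient and operator of a method; operator of
  a variant.\\
$\rho$ & bound on the expected relative length of the longest piece.\\
$\mL$, $\mR$, $\mD$ & partitioning around the smaller, the larger, or both
  sample elements.\\
$f$, $\se_\nu$, $f^*$ & solution of $f=Qf$; the same for $\nu$-SQS; solution
  of~\eqref{eq:bellman}.\\
$A$, $B$ & savings of $\mD$ over $\mL$ and over $\mR$.
\end{tabular}

\section{The Value of the Threshold}
\label{app:constant}

In this appendix, we derive an equation for $\nu^*$ by integrating
\eqref{eq:ode} from both ends of $[0,\frac12]$. Throughout, $y=1-x$.

\paragraph{Left of the threshold.}
Here $|A|=-A$. By~\eqref{eq:ode}, $Z_1=yA-(4-x)B+1$ satisfies
\[
  xZ_1'=4Z_1,\qquad
  \Bigl(\frac{\frac13-B}{y^3}\Bigr)'=\frac{Z_1}{xy^4}.
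\]
So $Z_1/x^4$ is constant. Integrating the second identity from
$B(0)=\frac16$ gives
\begin{equation}\label{eq:left}
  \tfrac13-B-\tfrac16y^3 \;=\; Z_1\,j(x),\qquad
  j(x)=\frac{y^3}{x^4}\int_0^x\frac{z^3\,dz}{(1-z)^4}
      =\int_0^1\frac{t^3\,dt}{y+xt},
\end{equation}
where we substituted $z=xt/(y+xt)$.

\paragraph{Right of the threshold.}
Here $|A|=A$. By~\eqref{eq:ode}, the functions $Z_2=yA+(4+x)B-1$ and
$Z_3=(4+y)A+xB-1$ satisfy $xZ_2'=4Z_2$ and $yZ_3'=-4Z_3$. So $Z_2/x^4$ and
$Z_3/y^4$ are constant, and they agree at $x=\frac12$. Equating them at
$\nu^*$, where $A=0$, gives $B(\nu^*)=b(\nu^*)$ with
\[
  b(x) \;=\; \Bigl(x+\frac4{1-(x/y)^4}\Bigr)^{-1}.
\]
By~\eqref{eq:left}, $\nu^*$ is therefore a zero of
\[
  G(x) \;=\; \tfrac13-b(x)-\tfrac16y^3-\bigl(1-(4-x)\,b(x)\bigr)\,j(x).
\]

\paragraph{Locating the zero.}
On $(0,\frac12)$, the function $b$ is decreasing and $0<b<\frac14$. The
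weighted AM--GM inequality gives $y+xt\ge t^x\ge\sqrt t$ for $t\in[0,1]$.
Hence $j\le\frac1{4-x}\le\frac27$ and
$j'=\int_0^1t^3(1-t)(y+xt)^{-2}\,dt\le\frac1{12}$. It follows that
\begin{align*}
  G' &\;=\; \tfrac12y^2-\bigl(1-(4-x)b\bigr)j'-bj-b'\bigl(1-(4-x)j\bigr)\\
     &\;\ge\; \tfrac18-\tfrac1{12}+b\bigl(\tfrac7{24}-\tfrac27\bigr)\;>\;0 .
\end{align*}
So $\nu^*$ is the only zero of $G$ in $(0,\frac12)$. Expanding
$1/(1-x(1-t))$ in~\eqref{eq:left} gives
\[
  j(x)=\sum_{i\ge0}\frac{6\,x^i}{(i+1)(i+2)(i+3)(i+4)},
\]
and for $x\le0.27$ the terms with $i\ge13$ sum to less than $10^{-11}$. We
obtain the rounded values
\begin{center}
\begin{tabular}{ccccr}
\toprule
$x$ & $b(x)$ & $j(x)$ & $y^3/6$ & \multicolumn{1}{c}{$G(x)$}\\
\midrule
$0.2657165$ & $0.2306535770$ & $0.2646175238$ & $0.0659842155$ & $-7\cdot10^{-8}$\\
$0.2657170$ & $0.2306535117$ & $0.2646175541$ & $0.0659840807$ & $3\cdot10^{-8}$\\
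\bottomrule
\end{tabular}
\end{center}
and conclude that $0.2657165<\nu^*<0.2657170$.

\begin{remark}
Admissibility can be dropped from Theorem~\ref{thm:optimal}: $\nu^*$-SQS is
optimal among all variants built from $\mL$, $\mD$ and $\mR$. It suffices to
show that $B>0$ on $[0,\frac12]$. We know this at both ends. At a last zero of
$B$ we would have $B'\ge0$, so $|A|\ge1$ by~\eqref{eq:ode}. But
$-\frac13\le A\le0$ up to $\nu^*$. Beyond $\nu^*$, $Z_3$ has the sign of
$Z_3(\nu^*)=\nu^*b(\nu^*)-1<0$, so $B=0$ forces $0<A<\frac14$.
\end{remark}

\section{Proof of the Convergence Theorem}
\label{app:convergence}

In this appendix, we prove Theorem~\ref{thm:convergence}. We identify the
element of rank $r$ with the \emph{cell} $[r-1,r]$. A real interval $S=[u,v]$
then determines the subarray $S^\circ$ of all cells contained in $S$. If it is
nonempty, its size is $n=\lfloor v\rfloor-\lceil u\rceil$, and $n\le|S|<n+2$.

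\paragraph{The coupling.}
For $n\ge n_0$, we apply a method to $S$ and $S^\circ$ together. Draw $k$
independent uniform points from $S$ and cut $S$ as the method prescribes. With
probability $1-O(1/n)$,
\begin{enumerate}[label=(\roman*)]
\item the points lie in $k$ different cells of $S^\circ$.
\end{enumerate}
Given (i), these cells form a uniformly random $k$-subset, and the algorithm
uses it as its sample. Otherwise it draws a fresh sample. In case~(i), each cut
destroys exactly the cell of one pivot. So the segments of $S^\circ$ are the
subarrays determined by the pieces of $S$.

With $S=[0,n]$, this shows that $\E[n']\le\rho n+O(1)$ in~\eqref{eq:rec}. As
$\rho<1$, we get $\E[F_{n,m}]=O(n)$ uniformly in $m$.

\paragraph{One round.}
Fix an integer $m$ and a real number $z$ with $|z-m|\le2$. If $S=[u,v]$
contains $z$ and the cell of rank $m$, their \emph{positions} are
\[
  \alpha(S)=\frac{z-u}{v-u},\qquad
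  \alpha^\circ(S)=\frac{m-\lceil u\rceil}{\lfloor v\rfloor-\lceil u\rceil}.
\]
We call such an $S$ \emph{matched} if both positions lie in the same interval
$I_i$, and we compare
\[
  \cont(S)=|S|\,f(\alpha(S))\qquad\text{with}\qquad
  \disc(S)=\E\bigl[F_{n,\,m-\lceil u\rceil}\bigr].
\]

Let $S$ be matched and $n\ge n_0$. Apply the common method of the two
positions, and let $T=[u',v']$ be the piece containing $z$. The round is
\emph{good} if (i) holds and
\begin{enumerate}[label=(\roman*),start=2,noitemsep]
\item none of the $k$ points lies in $[m-2,m+2]$,
\item $(1-c)u'+cv'\notin[m-2,m+2]$ for every $c\in\mathcal A\cap(0,1)$.
\end{enumerate}

\emph{A round is good with probability $1-O(1/n)$.} This is clear for (i) and
(ii). For (iii), note that $u'$ and $v'$ are two of the $k+2$ points formed by
$u$, $v$ and the unsorted sample, and at least one is a sample point. Fix such
a pair, and condition on everything except that sample point. The convex
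combination then falls into $[m-2,m+2]$ with probability at most
$4/(\min\{c,1-c\}\,|S|)$. Now sum over the $O(1)$ pairs and values of $c$.

\emph{After a good round, the algorithm continues on $T^\circ$, and $T$ is
matched.} By (ii), $T$ contains the cell of rank $m$, so the first claim
follows from (i). For the second, let $c\in\mathcal A\cap(0,1)$. The numbers
$\alpha(T)-c$ and $\alpha^\circ(T)-c$ have the signs of
\[
  z-(1-c)u'-cv'\qquad\text{and}\qquad
  m-(1-c)\lceil u'\rceil-c\lfloor v'\rfloor .
\]
Both expressions are within $2$ of $m-(1-c)u'-cv'$. By (iii), the two positions
thus lie strictly on the same side of $c$. If $\{0\}$ or $\{1\}$ is one of the
$I_i$, it cannot separate them either: by (ii), a position equals $0$ (or $1$)
in $T$ exactly if it did so in $S$.

\paragraph{The induction.}
Let $e(S)=|\disc(S)-\cont(S)|$. We show by induction on $n$ that
\[
  e(S)\;\le\;C\ln(1+|S|)\qquad\text{for all matched }S.
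\]
For $n<n_0$ this holds if $C$ is large, because $e(S)=O(1)$ and $|S|\ge1$.

For $n\ge n_0$, the equation $f=Qf$ reads
$\cont(S)=a_\mM|S|+\E[\cont(T)]$. We subtract it from~\eqref{eq:rec}, which
uses the same method. The partitioning costs differ by $O(1)$. Rounds that are
not good have probability $O(1/n)$ and leave expected costs $O(n)$ on either
side. So there is a constant $K$, independent of $C$, $m$ and $z$, with
\[
  e(S)\;\le\;K+\E\bigl[e(T)\,\mathbf 1_{\text{good}}\bigr].
\]
After a good round, $T$ is matched and contains fewer cells than $S$. The
induction hypothesis, Jensen's inequality and $\E[|T|]\le\rho|S|$ give
\[
  e(S)\;\le\;K+C\ln(1+\rho|S|)
      \;\le\;K-C\ln\frac2{1+\rho}+C\ln(1+|S|),
\]
where the last step uses $|S|\ge1$. The induction closes once
$C\ln\frac2{1+\rho}\ge K$. Taking $S=[0,n]$ and $z=\alpha n$
proves~\eqref{eq:main-bound}.

\paragraph{The consequences.}
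Part (a) is the case $\alpha=m/n$. For (b), let $\alpha<\beta$ lie in $I_i$,
and put $\delta=\beta-\alpha$ and $n=\lceil1/\delta\rceil$. Then
$1\le\delta n\le2$, so $(\alpha n,\beta n]$ contains an integer $m$, and
\eqref{eq:main-bound} applies to both $\alpha$ and $\beta$ with this $m$. Hence
\[
  |f(\alpha)-f(\beta)|\;\le\;\frac{2C\ln(n+1)}n
  \;=\;O\bigl(\delta\ln(2/\delta)\bigr).
\]
Part (c) follows from (a) and (b). \qed

\begin{thebibliography}{99}\small

\bibitem{Blackwell}
D.~Blackwell. Discounted dynamic programming.
\emph{Ann. Math. Statist.} 36:226--235, 1965.

\bibitem{Denardo}
E.~V. Denardo. Contraction mappings in the theory underlying dynamic
programming. \emph{SIAM Review} 9:165--177, 1967.

\bibitem{FH}
J.~A. Fill and W.-C. Hung. Density functions for QuickQuant and QuickVal.
arXiv:2109.14749, 2021.

\bibitem{Goldstein}
L.~Goldstein. Non asymptotic distributional bounds for the Dickman
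approximation of the running time of the Quickselect algorithm.
arXiv:1703.00505, 2017.

\bibitem{G98}
R.~Gr\"ubel. Hoare's selection algorithm: a Markov chain approach.
\emph{J. Appl. Probab.} 35:36--45, 1998.

\bibitem{G99}
R.~Gr\"ubel. On the median-of-$k$ version of Hoare's selection algorithm.
\emph{RAIRO Theor. Inform. Appl.} 33(2):177--192, 1999.

\bibitem{GR}
R.~Gr\"ubel and U.~R\"osler. Asymptotic distribution theory for Hoare's
selection algorithm. \emph{Adv. Appl. Probab.} 28:252--269, 1996.

\bibitem{Hoare}
C.~A.~R. Hoare. Algorithm 65: Find. \emph{Commun. ACM} 4(7):321--322, 1961.

\bibitem{IN}
J.~Ischebeck and R.~Neininger. On fine fluctuations of the complexity of the
QuickSelect algorithm. arXiv:2403.07685, 2024.

\bibitem{KR}
D.~Knof and U.~R\"osler. The analysis of Find and versions of it.
\emph{Discrete Math. Theor. Comput. Sci.} 14(2):129--154, 2012.

\bibitem{Knuth}
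D.~E. Knuth. Mathematical analysis of algorithms.
In \emph{Proc. IFIP Congress 1971}, pages 19--27.

\bibitem{KM}
B.~Kodaj and T.~F. M\'ori. On the number of comparisons in Hoare's algorithm
``FIND''. \emph{Studia Sci. Math. Hungar.} 33:185--207, 1997.

\bibitem{MNW}
C.~Mart\'inez, M.~Nebel and S.~Wild. Sesquickselect: One and a half pivots for
cache-efficient selection. In \emph{Proc. ANALCO 2019}. SIAM.
Extended version: arXiv:1810.12322.

\bibitem{MPV}
C.~Mart\'inez, D.~Panario and A.~Viola. Adaptive sampling strategies for
quickselects. \emph{ACM Trans. Algorithms} 6(3), 2010.

\end{thebibliography}

\end{document}
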